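\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[a4paper,margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\V}{\mathbb V}
\newcommand{\TT}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathcal P}
\newcommand{\BB}{\mathcal B}
\newcommand{\br}{{\bm\rho}}
\newcommand{\bs}{{\bm\sigma}}
\newcommand{\g}{\gamma}
\newcommand{\La}{\Lambda}

\title{Asymptotically exact convergence criteria for\\ cluster expansions of polymer gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the extended Gruber--Kunz criterion for subset polymers is the first member of a sequence of criteria, indexed by a depth $L$ and proved by one short induction. Whenever the Gruber--Kunz condition with constant weights gives a positive radius, the criterion of depth $L$ reaches the true radius of convergence up to a relative error of at most $(2\pi^2+o(1))/L^2$. It follows that the infinite-volume radius is controlled, from both sides, by the radii of balls of polymers. We find the best constant in this comparison at every depth, first for polymers of bounded size and then for gases of bounded degree, abstract polymer gases included. In the second case the homogeneous tree is extremal, and the smallest ball gives Shearer's bound.
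\end{abstract}

\section{Introduction}

A convergence criterion for a hard-core polymer gas is a local inequality on the activities which guarantees that the cluster expansion converges in every volume. The classical criteria are due to Gruber and Kunz \cite{GK} for polymers that are finite subsets of a countable set, and to Koteck\'y and Preiss \cite{KP}, Dobrushin \cite{Dob}, and Fern\'andez and Procacci \cite{FP} for abstract polymers. Bissacot, Fern\'andez and Procacci \cite{BFP} showed that for subset polymers the different methods lead to one condition, the \emph{extended Gruber--Kunz criterion}. They also obtained successively better bounds on the correlations, all valid in that same domain.

The subject has since moved in three directions. First, the Fern\'andez--Procacci criterion has been proved by induction \cite{HV,Fia} and through Kirkwood--Salzburg equations \cite{JK}, which settles the questions left open in \cite{BFP}. Second, it has been refined by Temmel \cite{Tem} and by Jansen and Kolesnikov \cite{JK}. In the language of the Lov\'asz local lemma, which is equivalent by \cite{She,SS}, Kolipaka, Szegedy and Xu \cite{KSX} gave a family of conditions lying between the classical one and the exact one. Third, the exact domain has been studied for its own sake. Jansen and Kolesnikov characterized it by the solvability of an infinite system of inequalities. Harvey, Srivastava and Vondr\'ak \cite{HSV} showed that a truncated recursion approximates the partition function, provided the activities are already known to be inside the domain.

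To our knowledge, none of the local criteria comes with a guarantee of being close to the exact domain. This suggests three questions.

\begin{itemize}
\item[(Q1)] Can the induction of \cite{BFP} be continued so as to exhaust the domain of convergence, at a guaranteed rate?
\item[(Q2)] The zeros of a finite system bound the radius of convergence from above. Do they also bound it from below?
\item[(Q3)] If so, what is the best constant, and which gas is the worst?
\end{itemize}

Our answers are as follows.

\begin{itemize}
\item[(A1)] For each $L\ge1$ there is a criterion involving $L$ steps of an explicit recursion. For $L=1$ it is the extended Gruber--Kunz criterion (Theorem~\ref{t:main}). For any gas in which the latter, with constant weights, gives a positive radius, depth $L$ misses the true radius by a fraction at most $(2\pi^2+o(1))/L^2$ (Theorem~\ref{t:all}). No bound on the size of the polymers is needed.
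\item[(A2)] They do. For polymers with at most $k$ sites, the true radius is at least $\kappa_{k,L}$ times the infimum of the radii of the balls of depth $L$, where $1-\kappa_{k,L}\sim 2\pi^2(1-1/k)/L^2$ (Theorem~\ref{t:size}).
\item[(A3)] The constant $\kappa_{k,L}$ is the best possible for every $k$ and $L$. If the number of polymers through a site is also bounded, the best constant is that of the homogeneous tree with constant activity, again for balls of every size (Theorem~\ref{t:deg}).
\end{itemize}

Section~\ref{s:crit} contains the definitions, the statements and a comparison with earlier work. The criterion is proved in Section~\ref{s:ind}. In Section~\ref{s:glue} the same argument is used to glue convergent gases together. Section~\ref{s:loss} estimates the constants, and Section~\ref{s:tree} treats bounded degree and optimality.

\section{Polymer gases and convergence criteria}\label{s:crit}

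\subsection{The subset gas and its radius of convergence}

Let $\V$ be a countable, totally ordered set of \emph{sites}, and let $\PP$ be a countable set of \emph{polymers}. Each polymer has a finite nonempty support in $\V$, with which it is identified in expressions such as $x\in\g$ or $|\g|$. Finitely many polymers may share a support. The letter $\La$ denotes a finite subset of $\V$, and
\[
\Xi_\La(\bm z)=\sum_{\mathcal F}\ \prod_{\g\in\mathcal F}z_\g ,
\]
where $\mathcal F$ runs over the families of pairwise disjoint polymers contained in $\La$. The cluster expansion is the Taylor series of $\log\Xi_\La$ at the origin. As in \cite{BFP}, $|\Theta|^\La_x(\br)$ is the sum of the absolute values of the terms of $\log\Xi_\La-\log\Xi_{\La\setminus\{x\}}$ at $\bm z=\br$.

We call $\br=\{\rho_\g\ge0\}$ \emph{admissible} if $\Xi_\La(-\br)>0$ for every $\La$. For $x\in\La$, and for distinct $x,y\in\g$, put
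\[
r^{\br}(x,\La)=\frac{\Xi_\La(-\br)}{\Xi_{\La\setminus\{x\}}(-\br)},
\qquad
\g_{x,y}=\{x\}\cup\{y'\in\g:\ y'<y\}.
\]
We have $\Xi_\La(\bm z)=\Xi_{\La\setminus\{x\}}(\bm z)+\sum_{x\in\g\subset\La}z_\g\,\Xi_{\La\setminus\g}(\bm z)$. Deleting the sites of $\g$ one at a time gives
\begin{equation}\label{e:rec}
r^{\br}(x,\La)=1-\sum_{x\in\g\subset\La}\frac{\rho_\g}{\prod_{y\in\g\setminus\{x\}}r^{\br}(y,\La\setminus\g_{x,y})},
\end{equation}
as soon as $\Xi_{\La'}(-\br)>0$ for all proper subsets $\La'$ of $\La$. Any other order of deletion could be used. The following monotonicity is standard; see \cite{SS}.

\begin{lemma}\label{l:mono}
If $\bs$ is admissible, $0\le t\le1$ and $0\le\br\le t\bs$, then $\br$ is admissible and $r^{\br}\ge\max\{r^{\bs},1-t\}$.
\end{lemma}

\begin{proof}
Induction on $|\La|$ in \eqref{e:rec} gives $1-r^{\br}\le t\,(1-r^{\bs})$, and $0<r^{\bs}\le1$.
\end{proof}

By the alternating-sign property \cite{SS}, the Taylor coefficients of $\br\mapsto-\log\Xi_\La(-\br)$ are nonnegative. If $\br$ is admissible, then $\Xi_\La(-t\br)>0$ for $t\in[0,1]$. By Pringsheim's theorem the cluster expansion then converges absolutely on the polydisc $\{|z_\g|\le\rho_\g\}$, and
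\begin{equation}\label{e:Theta}
|\Theta|^\La_x(\br)=-\log r^{\br}(x,\La).
\end{equation}
Conversely, convergence at $-\br$ for all $\La$ implies admissibility. For $\br\ne0$ the number
\[
R=\sup\{t\ge0:\ t\br\text{ is admissible}\}
\]
is therefore the \emph{true radius of convergence} in the direction $\br$. For $t<R$, Lemma~\ref{l:mono} bounds $|\Theta|_x^\La(t\br)$ uniformly in $x$ and $\La$. The lemma also shows that $\br$ is admissible if and only if every finite family of polymers has a positive partition function at $-\br$. Thus $R$ depends on the supports only through the incompatibility relation.

\subsection{The criterion of depth $L$}

The result to be improved is the extended Gruber--Kunz criterion.

\begin{theorem}[\cite{FP,BFP}]\label{t:GK}
Suppose that numbers $a_x\ge0$ satisfy
\[
\sum_{\g\ni x}\rho_\g\,e^{\sum_{y\in\g}a_y}\le e^{a_x}-1\qquad\text{for all }x\in\V .
\]
Then $\br$ is admissible and $|\Theta|_x^\La(\br)\le a_x$.
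\end{theorem}

Given numbers $\sigma_{x,\g}\ge0$ for $x\in\g$, we iterate \eqref{e:rec} starting from the constant $1$:
\begin{equation}\label{e:trunc}
u_0\equiv1,\qquad
u_{n}(x,\La)=1-\sum_{x\in\g\subset\La}\frac{\sigma_{x,\g}}{\prod_{y\in\g\setminus\{x\}}u_{n-1}(y,\La\setminus\g_{x,y})}.
\end{equation}
We say that $\bs$ \emph{passes the test of depth $L$} if $u_1,\dots,u_{L-1}$ are everywhere positive and $u_L$ is everywhere nonnegative. The recursion also makes sense for infinite regions, and $u_n(x,\La)$ decreases as $\La$ grows, as long as the preceding functions are positive. It is therefore enough to check the signs of the numbers $u_n(x,\V)$. An ordinary activity $\{\sigma_\g\}$ is tested by putting $\sigma_{x,\g}=\sigma_\g$.

Passing a test of finite depth does not imply admissibility. It does so after the activities are reduced by an explicit factor.

\begin{theorem}\label{t:main}
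Let $L\ge1$. For each site $x$ let $(q^x_0,\dots,q^x_L)$ be a probability vector with $q_0^x>0$, and put
\begin{equation}\label{e:theta}
\theta_{x,\g}=\Biggl[\,\sum_{n=1}^L\Bigl(q^x_n\prod_{y\in\g\setminus\{x\}}q^y_{n-1}\Bigr)^{1/|\g|}\Biggr]^{|\g|}.
\end{equation}
Suppose that $\bs$ passes the test of depth $L$, and that $0\le\rho_\g\le\theta_{x,\g}\,\sigma_{x,\g}$ whenever $x\in\g$. Then $\br$ is admissible and, for all $x\in\La$,
\begin{equation}\label{e:bound}
|\Theta|^\La_x(\br)\le-\log\sum_{n=0}^Lq_n^x\,u_n(x,\La)\le-\log q_0^x .
\end{equation}
\end{theorem}

When these hypotheses can be met, we say that \emph{depth $L$ certifies} $\br$.

For $L=1$ write $q^x_0=e^{-a_x}$. Then $\theta_{x,\g}=(e^{a_x}-1)\,e^{-\sum_{y\in\g}a_y}$, and the test reads $\sum_{\g\ni x}\sigma_{x,\g}\le1$. So depth one is exactly Theorem~\ref{t:GK}, including the case of equality and the bound on $|\Theta|$. Depth two can already do better. For dimers on $\Z$, Theorem~\ref{t:GK} gives the radius $1/8$, while $\sigma=1/3$ and $q=(\frac14,\frac12,\frac14)$ give $1/6$.

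\subsection{Distance to the true radius and optimal constants}

The \emph{incidence graph} has vertex set $\V\cup\PP$, with an edge between $x$ and $\g$ when $x\in\g$. For $\ell\ge1$, the \emph{ball} $B_\ell(c)$ is the set of polymers at distance less than $\ell$ from $c$ in this graph. The centre $c$ is taken to be a site if $\ell$ is even and a polymer if $\ell$ is odd. Thus $B_1(\g)=\{\g\}$, $B_2(x)=\{\g:\g\ni x\}$, and $B_3(\g)$ is the set of polymers incompatible with $\g$. The ball of depth $L$, namely $B_{2L}(x)$, consists of the polymers reached from $x$ by a chain of at most $L$ overlapping polymers.

An activity is \emph{admissible on} $\BB\subset\PP$ if it becomes admissible when set to zero outside $\BB$. Define
\[
R_\ell=\inf_c\ \sup\{t\ge0:\ t\br\text{ is admissible on }B_\ell(c)\}.
\]
For a finite ball the supremum is the first positive zero of a polynomial. By Lemma~\ref{l:mono}, $R\le R_\ell$. The next three theorems reverse this inequality. The first allows polymers of any size.

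\begin{theorem}\label{t:all}
\textup{(a)} If $\bs$ is admissible on every ball $B_{2L}(x)$, then depth $L$ certifies the activities
\[
\rho_\g=\sigma_\g\,\Bigl(\cos\frac{\pi}{L+2}\Bigr)^{|\g|}.
\]
\textup{(b)} Let $\br\neq0$ satisfy $\sup_x\sum_{\g\ni x}\rho_\g\,e^{2a|\g|}<\infty$ for some $a>0$. There is a constant $C=C(\br)$ such that, for $L\ge2$, depth $L$ certifies $t\br$ whenever $0\le t\le(1-\varepsilon_L)R_{2L}$, where
\[
\varepsilon_L=\frac{2\pi^2}{L^2}+C\,\frac{\log L}{L^3}.
\]
In particular $(1-\varepsilon_L)R_{2L}\le R\le R_{2L}$. The number $2\pi^2$ cannot be replaced by a smaller one.
\end{theorem}

The hypothesis of (b) says precisely that Theorem~\ref{t:GK}, with constant $a_x$, applies to some positive multiple of $\br$.

If $q^x=q$ for all $x$, then \eqref{e:theta} equals $\theta_{|\g|}(q)$, where
\[
\theta_k(q)=\Bigl[\,\sum_{n=1}^Lq_n^{1/k}\,q_{n-1}^{1-1/k}\Bigr]^k .
\]
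Let $\kappa_{k,L}$ be the maximum of $\theta_k$ over the probability vectors $(q_0,\dots,q_L)$.

\begin{theorem}\label{t:size}
Suppose that all polymers have at most $k$ sites, where $k\ge2$. Then depth $L$ certifies $t\br$ for $0\le t<\kappa_{k,L}R_{2L}$, so that
\begin{equation}\label{e:two}
\kappa_{k,L}\,R_{2L}\le R\le R_{2L}.
\end{equation}
For each $k$ there is such a gas with $0<R=\kappa_{k,L}R_{2L}$ for all $L$. Moreover
\[
\kappa_{k,1}=\frac{(k-1)^{k-1}}{k^k},\qquad
\kappa_{2,L}=\cos^2\frac{\pi}{L+2},\qquad
\lim_{L\to\infty}L^2(1-\kappa_{k,L})=2\pi^2\Bigl(1-\frac1k\Bigr),
\]
and $\kappa_{k,L}\to0$ as $k\to\infty$ with $L$ fixed.
\end{theorem}

The last statement shows that the factor in Theorem~\ref{t:all}(a) must depend on $|\g|$.

Finally we bound the number of polymers through a site. For $k,D\ge2$, let $\TT_{k,D}$ be the gas whose incidence graph is the infinite tree with all polymers of degree $k$ and all sites of degree $D$. Let $\tau_\ell$ be the value of $R_\ell$ for this gas with $\br\equiv1$, and put
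\[
\tau_\infty=\frac{(k-1)^{k-1}}{(D-1)\,k^k}.
\]

\begin{theorem}\label{t:deg}
Suppose that every polymer has at most $k$ sites and every site lies in at most $D$ polymers. Then, for every $\br\ne0$ and every $\ell\ge1$,
\[
\frac{\tau_\infty}{\tau_\ell}\,R_\ell\le R\le R_\ell .
\]
The first inequality is an equality for $\TT_{k,D}$ with constant activity.
\end{theorem}

\subsection{Comments and overview of the method}

\begin{itemize}
\item[(C1)] On a gas satisfying the hypothesis of Theorem~\ref{t:all}(b), any criterion that does not give the exact radius is overtaken at a finite depth. This applies in particular to the explicit criteria of \cite{FP,Tem,JK}. We do not claim that a fixed small depth dominates them.

For example, for $2\times2$ squares in $\Z^2$, the Fern\'andez--Procacci criterion gives $0.0572\ldots$ and its refinement gives $0.0608\ldots$ \cite[Example 2.1]{JK}. Neither is exact, because $R\ge1/16$. Indeed, let $p=(2-\sqrt2)/4<1/4$, so that $p(1-p)(1-2p)^2=1/16$. At activity $1/16$, induction shows that $r(x,\La)\ge1-jp$ if $x$ lies in $j$ squares of $\La$: in \eqref{e:rec}, delete the corner opposite to $x$ last, so that the denominator is at least $(1-2p)^2(1-p)$.

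\item[(C2)] An abstract polymer gas whose incompatibility graph has maximum degree $\Delta\ge2$ is a subset gas with $k=\Delta$ and $D=2$. The sites are the edges of the graph, plus one site for each isolated vertex. Then $B_{2L+1}(\g)$ is the usual ball of radius $L$, and $\tau_\infty=(\Delta-1)^{\Delta-1}/\Delta^\Delta$. Since $\tau_1=1$, the case $\ell=1$ of Theorem~\ref{t:deg} is Shearer's bound \cite{She,SS}. For general $D$, the case $\ell=1$ is the bound of Heilmann and Lieb \cite{HL} when $k=2$, and its hypergraph version \cite{WWF} otherwise. The theorem says that the tree remains extremal for balls of all sizes, even against nonconstant activities.

\item[(C3)] Let such a graph have $N$ vertices, and let $\alpha\in(0,1]$. Choose $L=O(\alpha^{-1/2})$ with $\kappa_{\Delta,L}>1/(1+\alpha)$, and run the test of depth $L$ on $(1+\alpha)\br$. If it passes, $\br$ is admissible. If it fails, $(1+\alpha)\br$ is not, by Lemma~\ref{l:ball} below. For fixed $\Delta$ this takes $Ne^{O(1/\sqrt\alpha)}$ arithmetic operations. The algorithm of \cite{HSV} for the same problem runs in time $(N/\alpha)^{O(\sqrt{N/\alpha}\,\log\Delta)}$.
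\end{itemize}

The induction of \cite[Section 3]{BFP} compares $r^{\br}(x,\La)$ with a trial function $e^{-a_x}$ which ignores $\La$. We keep that induction, but take as trial function an \emph{average} of the truncated ratios $u_0,\dots,u_L$. One step of the recursion shifts the index $n$ by one, and H\"older's inequality shows that the cost of this shift is the factor \eqref{e:theta}. The cost is small when the weights vary slowly. This is a nonlinear relative of IMS localization for Schr\"odinger operators \cite{CFKS}. The sine weights used below are familiar from bounds of Alon--Boppana type on the spectral radii of balls, as in \cite{Jia}. The scale $L\asymp\alpha^{-1/2}$ appears in \cite{HSV} as a correlation length inside the domain of convergence.

\section{Inductive proof of the criterion}\label{s:ind}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $U(x,\La)=\sum_{n=0}^Lq_n^x\,u_n(x,\La)$. Since $\bs$ passes the test, $U(x,\La)\ge q^x_0>0$.

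Fix $x\in\g\subset\La$. Write $k=|\g|$ and $\La_y=\La\setminus\g_{x,y}$, and let all products run over $y\in\g\setminus\{x\}$. H\"older's inequality with $k$ factors gives
\begin{align*}
\theta_{x,\g}^{1/k}
&=\sum_{n=1}^L\Bigl(\frac{q_n^x}{\prod_yu_{n-1}(y,\La_y)}\Bigr)^{1/k}\prod_y\bigl(q^y_{n-1}u_{n-1}(y,\La_y)\bigr)^{1/k}\\
&\le\Bigl(\sum_{n=1}^L\frac{q_n^x}{\prod_yu_{n-1}(y,\La_y)}\Bigr)^{1/k}\prod_yU(y,\La_y)^{1/k},
\end{align*}
where we used $u_L\ge0$ in the last factors. Hence
\[
\frac{\rho_\g}{\prod_yU(y,\La_y)}\le\sum_{n=1}^Lq_n^x\,\frac{\sigma_{x,\g}}{\prod_yu_{n-1}(y,\La_y)}.
\]
Summing over $\g$ and using \eqref{e:trunc}, we obtain
\begin{equation}\label{e:super}
\sum_{x\in\g\subset\La}\frac{\rho_\g}{\prod_yU(y,\La\setminus\g_{x,y})}
\le\sum_{n=1}^Lq_n^x\bigl(1-u_n(x,\La)\bigr)=1-U(x,\La).
\end{equation}

We now show by induction on $|\La|$ that $\Xi_\La(-\br)>0$ and that $r^{\br}(x,\La)\ge U(x,\La)$ for all $x\in\La$. This is trivial for $\La=\emptyset$. If it holds for the proper subsets of $\La$, then \eqref{e:rec} applies, and its denominators are at least those in \eqref{e:super}. Thus $r^{\br}(x,\La)\ge U(x,\La)>0$, and so $\Xi_\La(-\br)>0$. The bound \eqref{e:bound} follows from \eqref{e:Theta}.
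\end{proof}

The test is linked to the balls as follows.

\begin{lemma}\label{l:ball}
An activity $\bs$ that is admissible on every ball $B_{2L}(x)$ passes the test of depth $L$.
\end{lemma}

\begin{proof}
Suppose first that $\bs$ is admissible. Then $u_0=1\ge r^{\bs}$, and comparison of \eqref{e:rec} with \eqref{e:trunc} gives $u_n\ge r^{\bs}>0$ for all $n$. In general, for $n\le L$ the computation of $u_n(x,\La)$ involves only polymers of $B_{2L}(x)$. We may therefore set $\bs$ to zero outside this ball and apply the first case.
\end{proof}

\section{Gluing by partitions of unity}\label{s:glue}

Instead of averaging over depths, one can average over different admissible gases. We shall need weights that live on the computation tree of \eqref{e:rec}. This tree is the hypergraph version \cite{Lee,WWF} of Godsil's path tree \cite{God}; see also \cite{SS}.

The finite rooted tree $T(x,\La)$ is built as follows. Its root is a \emph{site vertex} labelled $(x,\La)$. A site vertex labelled $(y,\La')$ has one child, a \emph{polymer vertex}, for each $\g$ with $y\in\g\subset\La'$. The children of that polymer vertex are site vertices labelled $(z,\La'\setminus\g_{y,z})$, one for each $z\in\g\setminus\{y\}$.

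Write $\bar v$ for the site or polymer that a vertex $v$ represents. The map $v\mapsto\bar v$ sends neighbours to neighbours in the incidence graph. A polymer vertex $g$ has degree $|\bar g|$. The neighbours of a site vertex represent distinct polymers, because the parent polymer is not contained in the region of its label. We write $v\sim g$ for adjacency.

\begin{lemma}\label{l:glue}
Let $\br\ge0$. Suppose that for each tree $T(x,\La)$ there are countably many admissible activities $\bs^c$, and for each site vertex $v$ a probability vector $(Q_v(c))_c$, such that
\begin{equation}\label{e:glue}
\rho_{\bar g}^{1/|\bar g|}\le\sum_c\Bigl(\sigma^c_{\bar g}\prod_{v\sim g}Q_v(c)\Bigr)^{1/|\bar g|}
\end{equation}
for every polymer vertex $g$. Then $\br$ is admissible.
\end{lemma}

\begin{proof}
Assume inductively that $\Xi_{\La'}(-\br)>0$ for the proper subsets $\La'$ of $\La$, and pick $x\in\La$. For a site vertex $v$ of $T(x,\La)$, let $r(v)$ and $r^c(v)$ be the ratios for $\br$ and $\bs^c$ at the label of $v$. Put $U(v)=\sum_cQ_v(c)\,r^c(v)>0$.

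Let $g$ be a child of $v$, and let $w$ run over the children of $g$. By \eqref{e:glue} and H\"older's inequality, applied as in Section~\ref{s:ind},
\[
\rho_{\bar g}\le\Bigl(\sum_cQ_v(c)\,\frac{\sigma^c_{\bar g}}{\prod_wr^c(w)}\Bigr)\prod_wU(w).
\]
Sum over the children $g$ of $v$ and use \eqref{e:rec} for each $\bs^c$. This gives
\[
\sum_g\frac{\rho_{\bar g}}{\prod_wU(w)}\le1-U(v).
\]
Working up from the leaves with \eqref{e:rec} for $\br$, we find $r(v)\ge U(v)$ at every site vertex. At the root this yields $\Xi_\La(-\br)>0$.
\end{proof}

Taking $Q_v$ to depend only on $\bar v$, we obtain a statement in which the tree no longer appears.

\begin{proposition}\label{p:glue}
Let $\bs^c$ be countably many admissible activities, and let $(Q_x(c))_c$ be a probability vector for each site $x$. Then the following activity is admissible:
\[
\rho_\g=\Bigl[\,\sum_c\Bigl(\sigma^c_\g\prod_{x\in\g}Q_x(c)\Bigr)^{1/|\g|}\Bigr]^{|\g|}.
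\]
\end{proposition}

When each $\bs^c$ is carried by a single polymer, this is a form of the clique local lemma of \cite{KSX}. When $Q_x$ does not depend on $x$, it says that \emph{the domain of convergence is convex in the variables $\rho_\g^{1/|\g|}$}. By Lemma~\ref{l:mono} and the inequality of arithmetic and geometric means, weighted geometric means of admissible activities are then admissible. This last property is the logarithmic convexity known from \cite{SS}.

To illustrate the proposition we introduce the \emph{sine weights}
\[
q^*_n=\frac2{L+2}\,\sin^2\frac{(n+1)\pi}{L+2}\quad(0\le n\le L),
\qquad\text{and put}\quad\omega=\cos\frac\pi{L+2}.
\]
They sum to one, and $\sqrt{q^*}$ is the top eigenvector of the path with $L+1$ vertices. That is, for real $h_0,\dots,h_L$,
\begin{equation}\label{e:path}
\sum_{n=1}^Lh_nh_{n-1}\le\omega\sum_{n=0}^Lh_n^2,\qquad\text{with equality for }h=\sqrt{q^*}.
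\end{equation}

\begin{corollary}
For the nearest-neighbour hard-core gas on $\Z^d$ with constant activity, let $R_\square$ be the radius of convergence in the box $\{1,\dots,L\}^d$. Then
\[
\Bigl(\cos\frac\pi{L+2}\Bigr)^{2d}R_\square\le R\le R_\square .
\]
\end{corollary}

\begin{proof}
Take the edges of $\Z^d$ as sites, as in (C2). Extend $q^*$ by zero to $\Z$ and put $w_n=\omega^{-1}\sqrt{q^*_nq^*_{n-1}}$. By \eqref{e:path}, $w$ is a probability vector supported on $\{1,\dots,L\}$. For $c\in\Z^d$ let $\bs^c$ equal $t<R_\square$ on $c+\{1,\dots,L\}^d$ and zero elsewhere. To the edge $\{z,z+e_i\}$ assign the weights
\[
Q(c)=q^*_{z_i-c_i}\prod_{j\ne i}w_{z_j-c_j}.
\]
The geometric mean of $Q(c)$ over the $2d$ edges at $z$ is $\omega\prod_jw_{z_j-c_j}$. It vanishes unless $z$ is in the box at $c$, and its sum over $c$ is $\omega$. By Proposition~\ref{p:glue} the activity $\omega^{2d}t$ is admissible. The upper bound is Lemma~\ref{l:mono}.
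\end{proof}

\section{Estimates on the loss factor}\label{s:loss}

\subsection{The one-dimensional variational problem}

\begin{lemma}\label{l:loss}
\textup{(i)} $\theta_k(q)$ is nonincreasing in $k$, and $\kappa_{k,L}\to0$ as $k\to\infty$.

\textup{(ii)} $\theta_k(q^*)\ge\omega^k$. There is also an absolute constant $C_0$ such that, for $k\ge1$ and $L\ge2$,
\[
\theta_k(q^*)\ge\exp\Bigl(-\frac{2\pi^2(1-1/k)}{L^2}-C_0\,k\,\frac{\log L}{L^3}\Bigr).
\]

\textup{(iii)} For fixed $k\ge2$, $L^2(1-\kappa_{k,L})\to2\pi^2(1-1/k)$ as $L\to\infty$.
\end{lemma}

\begin{proof}
Write $F_q(s)=\sum_{n=1}^Lq_n^sq_{n-1}^{1-s}$, so that $\theta_k(q)=F_q(1/k)^k$.

(i) For $j<k$, H\"older's inequality gives
\[
F_q(1/k)=\sum_n\bigl(q_n^{1/j}q_{n-1}^{1-1/j}\bigr)^{j/k}q_{n-1}^{1-j/k}\le F_q(1/j)^{j/k},
\]
which is the monotonicity. If $m$ is the last index with $q_m>0$, then $\lim_{s\downarrow0}F_q(s)\le1-q_m<1$. So $\theta_k(q)$ decreases to zero for each $q$, and the convergence is uniform by Dini's theorem.

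(ii) Since $q^*_n=q^*_{L-n}$, we have
\[
F_{q^*}(s)=\tfrac12\bigl(F_{q^*}(s)+F_{q^*}(1-s)\bigr)\ge F_{q^*}(\tfrac12)=\omega .
\]
This is the first bound. The second is clear for $k=1$, where $\theta_1(q^*)=1-q_0^*=1-O(L^{-3})$.

Let $s=1/k\le1/2$. For any $q$ put $f_n=\sqrt{q_n}$ and $f_{-1}=f_{L+1}=0$. Then
\begin{equation}\label{e:J}
1-F_q(s)=\sum_{n=0}^{L+1}J(f_n,f_{n-1}),\qquad
J(\alpha,\beta)=s\alpha^2+(1-s)\beta^2-\alpha^{2s}\beta^{2-2s}.
\end{equation}
For $\alpha,\beta\ge0$, not both zero, and an absolute constant $C_1$,
\begin{equation}\label{e:taylor}
\bigl|J(\alpha,\beta)-2s(1-s)(\alpha-\beta)^2\bigr|\le C_1\frac{|\alpha-\beta|^3}{\max\{\alpha,\beta\}}.
\end{equation}
When $\alpha/\beta\in[\frac12,2]$ this is Taylor's formula. Otherwise $|\alpha-\beta|\ge\frac12\max\{\alpha,\beta\}$, while the left side is at most $\max\{\alpha,\beta\}^2$.

For $q=q^*$, \eqref{e:path} gives $\sum_n(f_n-f_{n-1})^2=2-2\omega\le\pi^2/L^2$. Also $|f_n-f_{n-1}|=O(L^{-3/2})$, and $\max\{f_n,f_{n-1}\}$ is at least a constant times $L^{-3/2}\min\{n+1,L+2-n\}$. The errors in \eqref{e:taylor} therefore add up to $O(L^{-3}\log L)$. Since $F_{q^*}(s)\ge\omega=1-O(L^{-2})$, we get
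\[
-\log F_{q^*}(s)\le\frac{2s(1-s)\pi^2}{L^2}+O\Bigl(\frac{\log L}{L^3}\Bigr),
\]
uniformly in $s$. Multiplication by $k$ proves (ii).

(iii) Let $q$ be a maximizer. By (ii), $1-F_q(s)\le(2s(1-s)\pi^2+o(1))/L^2$, and we need the reverse inequality. The inequality of arithmetic and geometric means gives
\[
J(\alpha,\beta)-s(\alpha-\beta)^2=2s\,\alpha\beta+(1-2s)\beta^2-(\alpha\beta)^{2s}(\beta^2)^{1-2s}\ge0 .
\]
Hence \eqref{e:J} implies $|f_n-f_{n-1}|=O(1/L)$ for all $n$. Put $h_n=\max\{f_n-L^{-3/4},0\}$. Then $\|h\|_2\ge1-L^{-3/4}\sqrt{L+1}=1-o(1)$. If $h_n\ne h_{n-1}$, then $\max\{f_n,f_{n-1}\}>L^{-3/4}$, and \eqref{e:taylor} gives, for large $L$,
\[
J(f_n,f_{n-1})\ge\bigl(2s(1-s)-O(L^{-1/4})\bigr)(h_n-h_{n-1})^2 .
\]
If $h_n=h_{n-1}$ the same holds because $J\ge0$. By \eqref{e:path}, $\sum_{n=0}^{L+1}(h_n-h_{n-1})^2\ge(2-2\omega)\|h\|_2^2$. Thus $L^2(1-F_q(s))\to2s(1-s)\pi^2$, and (iii) follows from $\kappa_{k,L}=F_q(s)^k$.
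\end{proof}

\subsection{Lower bounds on the radius}

We can now prove Theorems~\ref{t:all} and~\ref{t:size}, apart from their optimality statements, which are proved in Section~\ref{s:opt}.

\begin{proof}[Proof of Theorem~\ref{t:all}]
Part (a) follows from Lemma~\ref{l:ball} and Lemma~\ref{l:loss}(ii), with $q^x=q^*$.

For (b), let $K$ be the supremum in the hypothesis and put $t_0=(e^a-1)/K$. The activity $\nu_\g=t_0\rho_\g e^{a|\g|}$ is admissible by Theorem~\ref{t:GK}. In particular $t_0\le R_{2L}\le1/\sup_\g\rho_\g$. Put
\[
\delta=C_0L^{-3}\log L,\qquad \eta=\delta/a,\qquad t_1=(1-L^{-3})R_{2L}.
\]
We may assume $\eta<1$, since finitely many values of $L$ can be absorbed into $C$. Both $t_1\br$ and $\bm\nu$ are admissible on every ball $B_{2L}(x)$. By logarithmic convexity, so is
\[
\sigma_\g=(t_1\rho_\g)^{1-\eta}\nu_\g^{\,\eta}=t_1\,(t_0/t_1)^\eta\,e^{\delta|\g|}\rho_\g .
\]
By Lemma~\ref{l:ball}, $\bs$ passes the test of depth $L$. By Lemma~\ref{l:loss}(ii),
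\[
\theta_{|\g|}(q^*)\,\sigma_\g\ge t_1(t_0/t_1)^\eta e^{-2\pi^2/L^2}\rho_\g\ge(1-\varepsilon_L)R_{2L}\,\rho_\g
\]
for a suitable $C$, because $(t_0/t_1)^\eta\ge1-O(\eta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:size}]
Given $0\le t<\kappa_{k,L}R_{2L}$, choose $t_1<R_{2L}$ and $q$ with $q_0>0$ such that $t\le\theta_k(q)\,t_1$. By Lemma~\ref{l:ball}, $t_1\br$ passes the test. Since $\theta_{|\g|}(q)\ge\theta_k(q)$, depth $L$ certifies $t\br$. The value of $\kappa_{k,1}$ is the maximum of $(1-q_0)q_0^{k-1}$, and that of $\kappa_{2,L}$ comes from \eqref{e:path}. The two limits are in Lemma~\ref{l:loss}.
\end{proof}

\section{Bounded degree and the extremal tree}\label{s:tree}

Fix $k$, $D$ and $\ell$, and put $b=(k-1)(D-1)$. Let $\TT$ be the incidence tree of $\TT_{k,D}$, with distance $d$. We denote its sites by $v$ and its polymers by $g$. Let $o$ be a centre of the type prescribed by $\ell$, and let $c$ run over all vertices of that type. The plan is to build a partition of unity on $\TT$ from the best profile on one ball, and to use it in Lemma~\ref{l:glue}.

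\subsection{A partition of unity on the tree}

For a probability vector $m$ on the sites within distance $\ell$ of $o$, put
\[
G_g=\prod_{v\sim g}m_v^{1/k}\quad(g\in B_\ell(o)),\qquad S(m)=\sum_{g\in B_\ell(o)}G_g ,
\]
and let $S$ be the maximum of $S(m)$. The proof of the next lemma uses the normal labellings of Lu and Man \cite{LM}.

\begin{lemma}\label{l:profile}
There is a maximizer $m$ that depends only on the distance to $o$, and $(kS)^k\ge1/\tau_\ell$.
\end{lemma}

\begin{proof}
The function $S(m)$ is concave. Averaging a maximizer over the automorphisms of the ball that fix $o$ therefore gives a radial maximizer $m$.

This $m$ is positive. Otherwise some polymer contains both a site of zero mass and a site of positive mass. Mixing $m$ with a fraction $\epsilon$ of the uniform distribution then gains at least a constant times $\epsilon^{1-1/k}$ on that polymer, and loses at most $\epsilon S$ on the others. For small $\epsilon$ this contradicts maximality.

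By Lagrange's condition and homogeneity, $\sum_{g\sim v}G_g=kSm_v$ for every site of the ball, the sum being over $g\in B_\ell(o)$. Hence the numbers $Q_v(g)=G_g/(kSm_v)$, for $g\sim v$, form a probability vector, and $\prod_{v\sim g}Q_v(g)=(kS)^{-k}$. Apply Proposition~\ref{p:glue} to the ball, with $\bs^g$ equal to $t<1$ at $g$ and zero elsewhere. It shows that the constant activity $t(kS)^{-k}$ is admissible on $B_\ell(o)$. Thus $\tau_\ell\ge(kS)^{-k}$.
\end{proof}

The translates of $m$ must now be combined with suitable weights, which we take from a harmonic function on $\TT$.

\begin{lemma}\label{l:unity}
There are probability vectors $(Q_v(c))_c$, one for each site $v$ of $\TT$, such that for every polymer $g$
\[
\sum_{c:\ d(c,g)<\ell}\ \prod_{v\sim g}Q_v(c)^{1/k}\ge(\tau_\infty/\tau_\ell)^{1/k}.
\]
\end{lemma}

\begin{proof}
Fix an end of $\TT$. Each vertex then has one upper neighbour, towards that end, and its other neighbours are lower. Define $\psi>0$ on the sites so that, in each polymer, the value at the lower sites is $1/b$ times the value at the upper site. Let $\psi(g)$ be the arithmetic mean of $\psi$ over the sites of $g$. If the upper site of $g$ has value $1$, then $\psi(g)=D/(k(D-1))$, while the geometric mean is $b^{-(k-1)/k}$. Therefore
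\begin{equation}\label{e:amgm}
\psi(g)=D\,\tau_\infty^{1/k}\prod_{v\sim g}\psi(v)^{1/k}\qquad\text{for every }g .
\end{equation}
At a site of value $1$, the values of the neighbouring polymers add up to
\[
(D-1+b)\,\frac{D}{k(D-1)}=D .
\]
So $\psi$ is harmonic at every vertex of $\TT$.

Let $N_w(n)$ be the number of vertices at distance $n$ from a vertex $w$, and let $A_n$ be the sum of $\psi$ over them. Summing the harmonicity relation over this sphere expresses $A_{n+1}$ through $A_n$ and $A_{n-1}$ (with $A_{-1}=0$), with coefficients that do not depend on $\psi$. Comparison with the constant function gives
\begin{equation}\label{e:mean}
A_n=N_w(n)\,\psi(w).
\end{equation}
If $n$ has the parity of $d(o,w)$, then
\begin{equation}\label{e:sphere}
N_w(n)=\frac{\deg w}{\deg o}\,N_o(n).
\end{equation}
Indeed, for even $n$ the vertices $w$ and $o$ have the same type, and for odd $n$ every vertex satisfies $N_w(n)=b^{(n-1)/2}\deg w$.

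Let $m(n)$ and $G(n)$ be the values of $m_v$ and $G_g$ at distance $n$ from $o$, for the maximizer of Lemma~\ref{l:profile}. Extend both by zero for $n>\ell$. From \eqref{e:mean} and \eqref{e:sphere},
\[
\sum_c\psi(c)\,m(d(c,v))=\frac{D}{\deg o}\,\psi(v),\qquad
\sum_c\psi(c)\,G(d(c,g))=\frac{kS}{\deg o}\,\psi(g).
\]
The first identity says that
\[
Q_v(c)=\frac{\deg o}{D}\,\frac{\psi(c)}{\psi(v)}\,m(d(c,v))
\]
is a probability vector. The second, together with \eqref{e:amgm}, gives
\[
\sum_{c:\ d(c,g)<\ell}\ \prod_{v\sim g}Q_v(c)^{1/k}
=\frac{kS\,\psi(g)}{D\prod_{v\sim g}\psi(v)^{1/k}}=kS\,\tau_\infty^{1/k}.
\]
Lemma~\ref{l:profile} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{t:deg}}

We may assume that every polymer has exactly $k$ sites, by adding private sites to the smaller ones. This does not affect admissibility. It does not affect $R_\ell$ either, because the ball around a new site of $\g$ is contained in the ball around an old site of $\g$.

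Let $t<R_\ell$ and consider a tree $T=T(x,\La)$. Its polymer vertices have degree $k$ and its site vertices have degree at most $D$. We may therefore regard $T$ as a subtree of $\TT$. For each centre $c$ of $\TT$ put
\[
\BB_c=\{\bar g:\ g\text{ is a polymer vertex of }T,\ d(c,g)<\ell\}.
\]

We claim that each nonempty $\BB_c$ lies in a ball $B_\ell$ of the given gas. If $c\in T$, then $\BB_c\subset B_\ell(\bar c)$. Otherwise let $v$ be the vertex of $T$ nearest to $c$. It is a site vertex, because $T$ contains all neighbours of its polymer vertices. For $g\in T$ we have $d(c,g)\ge d(v,g)+1$. So $\BB_c\subset B_\ell(\bar v)$ if $\ell$ is even, and $\BB_c\subset B_\ell(\bar g_0)$ if $\ell$ is odd, where $g_0$ is any neighbour of $v$ in $T$.

Hence the activity $\bs^c$, equal to $t\br$ on $\BB_c$ and to zero elsewhere, is admissible. With the weights of Lemma~\ref{l:unity}, condition \eqref{e:glue} holds for the activity $(\tau_\infty/\tau_\ell)\,t\br$. Lemma~\ref{l:glue} now gives $R\ge(\tau_\infty/\tau_\ell)R_\ell$.

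For $\TT_{k,D}$ with $\br\equiv1$ this reads $R\ge\tau_\infty$. The reverse inequality is Shearer's argument \cite{She}. Suppose that $t>0$ is admissible, and let $r_n$ be the ratio at the top site of a full descending subtree with $n$ generations of polymers. By \eqref{e:rec},
\[
r_0=1,\qquad r_{n+1}=1-(D-1)\,t\,r_n^{-(k-1)}>0 .
\]
The sequence decreases and satisfies $r_n^{k-1}>(D-1)t$. Its limit $r$ thus obeys $(D-1)t=r^{k-1}(1-r)\le(k-1)^{k-1}/k^k$, that is, $t\le\tau_\infty$. \qed

\subsection{Optimality in Theorems~\ref{t:all} and~\ref{t:size}}\label{s:opt}

Take $\ell=2L$ in Lemma~\ref{l:profile}, and let $q_{L-j}$ be the total mass of $m$ at distance $2j$ from $o$. The number of sites at that distance is $n_0=1$ for $j=0$, and $n_j=(k-1)Db^{j-1}$ for $j\ge1$. There are $Db^j$ polymers at distance $2j+1$. Since $Db^j/n_j\le D$ and $Db^j/n_{j+1}=1/(k-1)$,
\[
S=\sum_{j=0}^{L-1}Db^j\Bigl(\frac{q_{L-j}}{n_j}\Bigr)^{1/k}\Bigl(\frac{q_{L-j-1}}{n_{j+1}}\Bigr)^{1-1/k}
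\le\Bigl(\frac{D\,\theta_k(q)}{(k-1)^{k-1}}\Bigr)^{1/k}.
\]
With Lemma~\ref{l:profile} this gives
\begin{equation}\label{e:opt}
D\,\tau_{2L}\ge\kappa_{k,1}/\kappa_{k,L}.
\end{equation}

Consider the disjoint union of the gases $\TT_{k,D}$ over $D\ge2$, with activity $1/D$ on $\TT_{k,D}$. Partition functions factorize over the components, so
\[
R=\inf_DD\,\tau_\infty=\kappa_{k,1},\qquad R_{2L}=\inf_DD\,\tau_{2L}.
\]
By \eqref{e:opt}, $R\le\kappa_{k,L}R_{2L}$. Hence the first inequality in \eqref{e:two} is an equality for all $L$. This gas has $\sum_{\g\ni x}\rho_\g=1$ and $|\g|=k$, so it satisfies the hypothesis of Theorem~\ref{t:all}(b). Since $k$ is arbitrary, Lemma~\ref{l:loss}(iii) shows that the number $2\pi^2$ there cannot be lowered. \qed

\section{Conclusion}

The site-addition induction is not confined to the Gruber--Kunz domain. With an average of truncated ratios as trial function it approaches the true radius at the rate $L^{-2}$, and the resulting comparison between balls and infinite volume has optimal constants.

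Two limitations should be noted. The test becomes exponentially more expensive with the depth, and when infinitely many polymers meet a site it involves $L$ nested infinite sums, which have to be estimated in each model. Also, optimality refers to the worst gas in each class. On a given lattice the radii $R_\ell$ may approach $R$ faster than they do on the tree, and we have not determined that rate.

\end{document}
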